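\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{\bf A convexity proof of the phase transition in a BGK model of body-attitude coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short, self-contained proof of the theorem of Degond, Diez, Frouvelle and Merino-Aceituno on the equilibria and the long-time behaviour of the spatially homogeneous BGK equation on $SO_3(\R)$. In suitable coordinates, one application of the divergence theorem puts the equation for the flux in the form $\dot s_i=h_s(s_i)$, where $h_s$ is a strictly convex function of one variable which is the same for every $i$. Such a function has at most two zeros, and this classifies the equilibria. When it has two, its slope is negative at the first and positive at the second, and this decides stability in all non-radial directions. No result on polymer models is needed and no entry of a Hessian matrix is computed.
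\end{abstract}

\tableofcontents

\section{Introduction}

Models of body-attitude coordination \cite{DFM} describe agents which carry an orthonormal frame and tend to align it with the frames of the others. In \cite{DDFM}, Degond, Diez, Frouvelle and Merino-Aceituno showed that a kinetic model of this kind has a discontinuous phase transition driven by the density. Their result concerns the equation
\begin{equation}\label{bgk}
\partial_t f=\rho M_{J_f}-f,
\end{equation}
whose unknown $f(t,\cdot)$ is a nonnegative function on $SO_3(\R)$ of mass $\rho$, and in which
\[
J_f=\int_{SO_3(\R)}A\,f(A)\,dA,\qquad M_J(A)=\frac{e^{J\cdot A}}{\int_{SO_3(\R)}e^{J\cdot A'}\,dA'},\qquad J\cdot A=\frac12\Tr(J^TA).
\]
Here $dA$ is the Haar probability measure. We assume $\rho>0$, since otherwise $f=0$. The main theorem of \cite{DDFM} can be summarised as follows.

\begin{theorem}\label{main}
There are two thresholds $0<\rho^*<\rho_c=6$ for which the following holds.
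\begin{enumerate}
\item The equilibria of \eqref{bgk} are the constant $\rho$, the functions $\rho M_{\alpha\Lambda}$ with $\Lambda\in SO_3(\R)$ and $\alpha=\rho c_1(\alpha)$, and the functions $\rho M_{\alpha\,p\otimes p'}$ with $p,p'\in\Sph^2$ and $\alpha=\rho c_2(\alpha)$. The functions $c_1,c_2$ are defined in \eqref{ck}.
\item The constant equilibrium is stable when $\rho<\rho_c$. The equilibria $\rho M_{\alpha_+\Lambda}$, where $\alpha_+$ is the largest root of $\alpha=\rho c_1(\alpha)$, are stable when $\rho>\rho^*$. All other equilibria are unstable.
\item Every solution converges to an equilibrium. If $\rho\notin\{\rho^*,\rho_c\}$, then outside a negligible set of initial fluxes the limit is stable and the convergence is locally exponential.
\end{enumerate}
\end{theorem}

We prove the detailed forms of these statements, which are Theorem~5, Corollary~4.2 and Theorems~7 and~8 in the arXiv version of \cite{DDFM}. They appear below as Theorem~\ref{equilibria}, Corollary~\ref{diagram} and Theorems~\ref{convergence} and~\ref{stability}. The formal macroscopic limits also derived in \cite{DDFM} are a separate matter and are not treated here.

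The existing proofs have two independent parts. The first is the classification. In \cite{DDFM}, unit quaternions turn it into the Maier--Saupe problem on $\Sph^3$, and the decisive fact, that a solution of this problem has at most two distinct eigenvalues, is quoted from Wang and Hoffman \cite{WH}. On $\Sph^2$ this fact goes back to \cite{FS,LZZ}; see also \cite{ZWFW}. The shortest earlier proof that we know is due to Ball \cite{Ball} and is carried over to all dimensions in \cite{GWZ}. It derives identities between fourth moments by integration by parts and contradicts them by a symmetrisation inequality. The second part is the stability analysis. In \cite{DDFM}, a Hessian matrix is computed for each family of equilibria, using two parametrisations of $SO_3(\R)$, and the signs of its eigenvalues come from further integral inequalities. Frouvelle \cite{Fro} relies on these results for the Fokker--Planck version of the model. Guan, Wang and Zhao \cite{GWZ} treat all spheres by decomposing the second variation of the free energy into four functionals, which they estimate one at a time.

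Here a single lemma, proved in a few lines, replaces both the two-eigenvalue theorem and the computation of the Hessian. It says that the four coordinates $s_0,\dots,s_3$ of the flux obey
\[
\dot s_i=h_s(s_i),\qquad\text{with } h_s''>0.
\]
At an equilibrium the $s_i$ are zeros of $h_s$, so they take at most two values. Two coordinates which share the larger value repel each other, since $h_s'>0$ there. Two coordinates which share the smaller value attract each other, since $h_s'<0$ there. Only a one-dimensional problem is left.

Several ingredients are borrowed. The reduction to diagonal matrices, the use of quaternions and the gradient-flow argument come from \cite{DDFM}. The one-dimensional problem is solved by the variance argument of \cite{WH}, as in \cite[Proposition~4.4]{DDFM}. All of these are proved again below. The integral identity in our lemma is a form of the formula of Kume and Wood \cite{KW} for the derivatives of the Bingham normalising constant (see Remark~\ref{remark}). Counting the intersections of a line with a convex graph is classical for the mean-field Potts model, where the convex function is an exponential; see \cite{EW}, and \cite{BC} for the mean-field theory of both Potts and nematic models. Our contribution is the observation that the identity gives the present model the same convex structure, and that this structure controls stability as well as classification.

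The article is organised as follows. Section~\ref{secprelim} reduces \eqref{bgk} to four scalar equations and proves the lemma. Section~\ref{seceq} finds the equilibria. Section~\ref{secconv} deals with stability and convergence.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $\MM_3(\R)$ is the space of real $3\times3$ matrices, with the norm $\|J\|=(J\cdot J)^{1/2}$.
\item $\Orb(J)=\{PJQ:\ P,Q\in SO_3(\R)\}$ and $\langle A\rangle_{M_J}=\int_{SO_3(\R)} A\,M_J(A)\,dA$.
\item $\mathscr D$ is the cone of matrices $\diag(d_1,d_2,d_3)$ with $d_1\ge d_2\ge|d_3|$.
\item $E_0=I_3$, $E_1=\diag(1,-1,-1)$, $E_2=\diag(-1,1,-1)$ and $E_3=\diag(-1,-1,1)$ are the four diagonal rotations. Their sum is zero and $E_i\cdot E_j=2\delta_{ij}-\frac12$.
\item $(e_0,\dots,e_3)$ is the canonical basis of $\R^4$ and $H=\{s\in\R^4:\ s_0+s_1+s_2+s_3=0\}$.
\end{itemize}

\section{Preliminaries: the equation for the flux and its convex structure}\label{secprelim}

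\subsection{Reduction to four scalar equations}

Taking the first moment of \eqref{bgk} shows that $J(t)=J_{f(t)}$ solves
\begin{equation}\label{odeJ}
\dot J=\rho\langle A\rangle_{M_J}-J.
\end{equation}
The map $J\mapsto\langle A\rangle_{M_J}$ is smooth and bounded, so the solutions of \eqref{odeJ} are global, and bounded for $t\geq0$. The flux determines $f$ through
\begin{equation}\label{duhamel}
f(t)=e^{-t}f_0+\rho\int_0^te^{-(t-\tau)}M_{J(\tau)}\,d\tau.
\end{equation}
The equilibria of \eqref{bgk} are the functions $\rho M_J$ where $J$ is an equilibrium of \eqref{odeJ}. As in \cite{DDFM}, the stability of $\rho M_J$ means the (Lyapunov) stability of $J$ for \eqref{odeJ}.

Every matrix can be written $J=PDQ$ with $P,Q\in SO_3(\R)$ and $D\in\mathscr D$. To see this, take a singular value decomposition and move a factor $\diag(1,1,-1)$ out of each orthogonal factor of determinant $-1$. The result is called a special singular value decomposition (SSVD) in \cite{DDFM}. If $\sigma_1\ge\sigma_2\ge\sigma_3$ are the singular values of $J$, then $D=\diag(\sigma_1,\sigma_2,\sign(\det J)\sigma_3)$, so $D$ is a continuous function of $J$.

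The invariance of the Haar measure gives
\begin{equation}\label{equivariance}
\langle A\rangle_{M_{PJQ}}=P\langle A\rangle_{M_J}Q\qquad\text{for all }P,Q\in SO_3(\R).
\end{equation}
A matrix $X$ is diagonal if and only if $E_iXE_i=X$ for all $i$. Hence $\langle A\rangle_{M_D}$ is diagonal when $D$ is, and the solution of \eqref{odeJ} starting from $PD_0Q$, with $D_0$ diagonal, is $PD(t)Q$, where $D(t)$ is a diagonal solution.

We describe $D=\diag(d_1,d_2,d_3)$ by the coordinates $s_i=D\cdot E_i$. The map $(d_1,d_2,d_3)\mapsto s$ is a linear isometry from $\R^3$ onto $H$, and we identify $D$ with $s$. Since
\begin{equation}\label{gaps}
s_0-s_1=d_2+d_3,\qquad s_1-s_2=d_1-d_2,\qquad s_2-s_3=d_2-d_3,
\end{equation}
the cone $\mathscr D$ is the set $\{s_0\ge s_1\ge s_2\ge s_3\}$.

For a unit quaternion $q=(q_0,\dots,q_3)\in\Sph^3$, let $\Phi(q)$ be the rotation $v\mapsto qv\bar q$ of $\R^3$. The map $\Phi$ is a continuous homomorphism onto $SO_3(\R)$, so it sends the uniform probability on $\Sph^3$ to $dA$. By the usual formula for $\Phi(q)$, whose first entry is $q_0^2+q_1^2-q_2^2-q_3^2$, the diagonal part of $\Phi(q)$ is $\sum_jq_j^2E_j$. Therefore
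\begin{equation}\label{quaternion}
D\cdot\Phi(q)=\sum_js_jq_j^2,\qquad E_i\cdot\Phi(q)=2q_i^2-\frac12.
\end{equation}
Let $dq$ be the surface measure and $Z(s)=\int_{\Sph^3}e^{\sum_js_jq_j^2}\,dq$. Taking the inner product of \eqref{odeJ} with $E_i$, we find that diagonal solutions are governed by
\begin{equation}\label{odes}
\dot s_i=F_i(s):=\frac{2\rho}{Z(s)}\int_{\Sph^3}q_i^2\,e^{\sum_js_jq_j^2}\,dq-\frac\rho2-s_i,\qquad i=0,\dots,3.
\end{equation}
This is a gradient flow on $H$:
\[
F=-\nabla V,\qquad V(s)=\frac12|s|^2-2\rho\log Z(s),
\]
the term $-\rho/2$ being produced by the orthogonal projection from $\R^4$ onto $H$. Up to an additive constant, $V$ is the potential $\widehat V$ of \cite{DDFM}.

\subsection{The convexity lemma}

\begin{lemma}\label{key}
For $s\in H$ and $\lambda\in\R$, let
\[
h_s(\lambda)=\frac{2\rho}{Z(s)}\int_{\{x\in\R^4,\ |x|<1\}}\exp\Big(\sum_js_jx_j^2+\lambda\big(1-|x|^2\big)\Big)\,dx-\frac\rho2-\lambda.
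\]
Then $h_s''>0$ on $\R$, and $F_i(s)=h_s(s_i)$ for $i=0,\dots,3$.
\end{lemma}

\begin{proof}
Differentiating twice in $\lambda$ gives $h_s''>0$. For $\lambda=s_i$ the integrand, call it $w(x)$, does not depend on $x_i$. The vector field $x_iw(x)e_i$ thus has divergence $w$, and the divergence theorem gives
\[
\int_{|x|<1}w(x)\,dx=\int_{\Sph^3}q_i^2\,w(q)\,dq=\int_{\Sph^3}q_i^2\,e^{\sum_js_jq_j^2}\,dq.\qedhere
\]
\end{proof}

\begin{corollary}\label{splitting}
Let $i\ne j$.
\begin{enumerate}[(i)]
\item The sign of $s_i-s_j$ (positive, negative or zero) is constant along solutions of \eqref{odes}. In particular $\mathscr D$ is invariant.
\item If $s_i=s_j$, then $e_i-e_j$ is an eigenvector of $\Hess V(s)$ with eigenvalue $-h_s'(s_i)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{key},
\begin{equation}\label{difference}
F_i(s)-F_j(s)=\kappa_{ij}(s)\,(s_i-s_j),\qquad\kappa_{ij}(s):=\int_0^1h_s'\big(\tau s_i+(1-\tau)s_j\big)\,d\tau,
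\end{equation}
and $\kappa_{ij}$ is smooth. So $s_i-s_j$ solves a homogeneous linear equation, which gives (i). The left-hand side of \eqref{difference} is $-\nabla V(s)\cdot(e_i-e_j)$, and taking the gradient at a point where $s_i=s_j$ gives (ii).
\end{proof}

\begin{rem}\label{remark}
Up to a factor $2\pi$, the integral defining $h_s(\lambda)$ is the normalising constant of the Bingham distribution on $\Sph^5$ with parameters $(s_0,\dots,s_3,\lambda,\lambda)$. This is the link with \cite{KW}, and it is not used below. Note also that the proof of Lemma~\ref{key} works on any sphere, so it gives the two-eigenvalue theorem of \cite{WH} in every dimension.
\end{rem}

\section{Equilibria of the BGK equation}\label{seceq}

\subsection{Classification and compatibility equations}

Let $B_1=I_3$ and $B_2=\diag(1,0,0)$, so that
\[
\Orb(B_1)=SO_3(\R),\qquad\Orb(B_2)=\{p\otimes p':\ p,p'\in\Sph^2\}.
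\]
By \eqref{gaps}, the lines $\R B_1$ and $\R B_2$ are $\{s_1=s_2=s_3\}$ and $\{s_0=s_1,\ s_2=s_3\}$. By \eqref{difference}, $F$ maps each of them into itself, so $\langle A\rangle_{M_{\alpha B_k}}$ is a multiple of $B_k$. In view of \eqref{equivariance}, we can define $c_1,c_2:\R\to[-1,1]$ by
\begin{equation}\label{ck}
\langle A\rangle_{M_{\alpha B}}=c_k(\alpha)B\qquad\text{for all }B\in\Orb(B_k).
\end{equation}

\begin{theorem}[Classification]\label{equilibria}
The equilibria of \eqref{odeJ} are $J=0$ and the matrices $J=\alpha B$ with $k\in\{1,2\}$, $B\in\Orb(B_k)$ and $\alpha=\rho c_k(\alpha)$.
\end{theorem}

\begin{proof}
The matrix $0$ is an equilibrium, because the four numbers $F_i(0)$ are equal and their sum is zero. By \eqref{ck}, a matrix $\alpha B$ with $B\in\Orb(B_k)$ is an equilibrium exactly when $\alpha=\rho c_k(\alpha)$.

Now let $J\ne0$ be any equilibrium, with SSVD $PDQ$. Then $D$ is an equilibrium, so its coordinates $s_0\ge\dots\ge s_3$ are zeros of the strictly convex function $h_s$. They take at most two values, and they are not all equal. By \eqref{gaps}, three cases remain:
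\begin{equation}\label{cases}
\begin{array}{lll}
s_0>s_1=s_2=s_3,\quad&\text{that is, }D=\alpha I_3&\text{with }\alpha>0,\\[2pt]
s_0=s_1>s_2=s_3,&\text{that is, }D=\alpha B_2&\text{with }\alpha>0,\\[2pt]
s_0=s_1=s_2>s_3,&\text{that is, }D=\alpha E_3&\text{with }\alpha<0.
\end{array}
\end{equation}
Since $E_3\in SO_3(\R)$, the matrix $J$ has the required form in each case.
\end{proof}

\subsection{Dependence on the density $\rho$}

The nonzero roots of $\alpha=\rho c_k(\alpha)$ are the nonzero solutions of $m_k(\alpha)=1/\rho$, where $m_k(\alpha):=c_k(\alpha)/\alpha$.

\begin{proposition}\label{unimodal}
For $k=1,2$, the function $m_k$ extends to a smooth positive function on $\R$, which equals $1/6$ at $0$ and tends to $0$ at $\pm\infty$. Its derivative has exactly one zero, is positive before it and is negative after it. This zero is a number $\alpha^*>0$ when $k=1$, and it is $0$ when $k=2$.
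\end{proposition}

\begin{proof}
We follow the method of \cite{WH}. Let $u=q_0^2+\dots+q_{k-1}^2$. For uniform $q\in\Sph^3$, this variable has the beta distribution with parameters $(\frac k2,2-\frac k2)$. Since $B_k=\frac1k(E_0+\dots+E_{k-1})$, we have $\|B_k\|^2=\frac{4-k}{2k}$ and, by \eqref{quaternion}, $B_k\cdot\Phi(q)=\frac{4u-k}{2k}$. Put $\eta=2\alpha/k$ and let $\{\cdot\}$ denote the mean for the probability density on $(0,1)$ proportional to $u^{k/2-1}(1-u)^{1-k/2}e^{\eta u}$. Then
\[
(4-k)\,c_k(\alpha)=\{4u-k\}=2\eta\,\{u(1-u)\}.
\]
The first equality is the inner product of \eqref{ck} with $B=B_k$. The second holds because the derivative of $u^{k/2}(1-u)^{2-k/2}e^{\eta u}$ has integral zero. Thus
\[
m_k(\alpha)=\frac{4}{k(4-k)}\,G(\eta),\qquad\text{where } G(\eta):=\{g\},\quad g:=u(1-u).
\]
The function $G$ is smooth and positive. It tends to $0$ at $\pm\infty$ because $|c_k|\le1$, so it attains its maximum. With $\bar u=\{u\}$, we have $(u-\bar u)^2=-g+(1-2\bar u)u+\bar u^2$, and hence
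\[
G'=\{(g-G)(u-\bar u)\},\qquad G''=\{(g-G)(u-\bar u)^2\}=-\{(g-G)^2\}+(1-2\bar u)\,G'.
\]
Every critical point of $G$ is therefore a strict local maximum. Two of them would enclose a local minimum, so there is only one. Finally, at $\eta=0$ the moments of the beta distribution are $\bar u=\frac k4$, $\{g\}=\frac{k(4-k)}{24}$ and $\{gu\}=\frac{k+2}8\{g\}$. They give $m_k(0)=\frac16$ and $G'(0)=\frac{2-k}8\,G(0)$, which locates the critical point.
\end{proof}

Set $\rho_c=6$ and $\rho^*=1/m_1(\alpha^*)<\rho_c$. Theorem~\ref{equilibria} and Proposition~\ref{unimodal} give the phase diagram at once.

\begin{corollary}[Phase diagram]\label{diagram}
For $\rho\ge\rho^*$, the equation $m_1(\alpha)=1/\rho$ has exactly the roots $\alpha_-\le\alpha^*\le\alpha_+$. The inequalities are strict unless $\rho=\rho^*$, and $\alpha_-$ has the sign of $\rho_c-\rho$. For $\rho>\rho_c$, the equation $m_2(\alpha)=1/\rho$ has exactly two roots $\pm\alpha_2$, with $\alpha_2>0$. The equilibria of \eqref{bgk} are:
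\begin{itemize}
\item the constant $\rho$, for every $\rho$;
\item the functions $\rho M_{\alpha_\pm\Lambda}$ with $\Lambda\in SO_3(\R)$, when $\rho\ge\rho^*$;
\item the functions $\rho M_{\alpha_2\,p\otimes p'}$ with $p,p'\in\Sph^2$, when $\rho>\rho_c$ (the root $-\alpha_2$ gives the same family).
\end{itemize}
In particular, by \eqref{cases}, the cone $\mathscr D$ contains at most four equilibria of \eqref{odeJ}.
\end{corollary}

\section{Stability and convergence}\label{secconv}

The aim of this section is the following theorem.

\begin{theorem}[Long-time behaviour]\label{convergence}
Let $f$ solve \eqref{bgk}, let $J_{f_0}=PD_0Q$ be a SSVD, and let $D(t)$ be the solution of \eqref{odeJ} starting from $D_0$. Then $J_{f(t)}=PD(t)Q$ is a SSVD for all $t\ge0$, the matrix $D(t)$ converges to an equilibrium $D^\eq$, and $f(t)$ converges, pointwise and in $L^1$, to $f^\eq=\rho M_{J^\eq}$, where $J^\eq=PD^\eq Q$.

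If $\rho\notin\{\rho^*,\rho_c\}$, there are a set $\mathscr N_\rho\subset\mathscr D$ of zero three-dimensional Lebesgue measure and constants $\delta,K,\mu>0$, all depending only on $\rho$, such that the following holds when $D_0\notin\mathscr N_\rho$.
\begin{enumerate}
\item The limit $J^\eq$ is $0$ if $\rho<\rho^*$, it is $0$ or $\alpha_+PQ$ if $\rho^*<\rho<\rho_c$, and it is $\alpha_+PQ$ if $\rho>\rho_c$.
\item If $\|J_{f_0}-J^\eq\|\le\delta$, then for all $t\ge0$ and $A\in SO_3(\R)$,
\[
|f(t,A)-f^\eq(A)|\le e^{-\mu t}\big(K\rho+|f_0(A)-f^\eq(A)|\big).
\]
\end{enumerate}
One can take $\mathscr N_\rho=\emptyset$ when $\rho<\rho^*$, and $\mathscr N_\rho=\mathscr D\cap\{d_2+d_3=0\}$ when $\rho>\rho_c$.
\end{theorem}

We first determine which equilibria are stable. We use three textbook facts about the gradient flow of a smooth function on a Euclidean space (see \cite{HSD,Perko}).
\begin{enumerate}[(a)]
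\item The $\omega$-limit set of a bounded trajectory is a nonempty connected set of critical points.
\item A critical point is stable if its Hessian is positive definite, and unstable if its Hessian has a negative eigenvalue.
\item (Stable manifold theorem.) Every trajectory converging to a nondegenerate critical point eventually stays in its local stable manifold. This is a $C^1$ submanifold whose dimension is the number of positive eigenvalues of the Hessian.
\end{enumerate}

\subsection{Stability of the equilibria}

\begin{theorem}[Stability]\label{stability}
We have $\Hess V(0)=(1-\rho/\rho_c)\,\mathrm{Id}$. At the nonzero equilibria in $\mathscr D$, for $\rho\ne\rho^*$, the eigenvalues of $\Hess V$ have the following signs.
\[
\begin{array}{l|l|c|c}
\text{equilibrium}&\text{densities}&\text{transverse eigenvalues}&\text{radial eigenvalue}\\\hline
\alpha_+I_3&\rho>\rho^*&+\ +&+\\
\alpha_-I_3&\rho^*<\rho<\rho_c&+\ +&-\\
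\alpha_2B_2&\rho>\rho_c&-\ +&+\\
\alpha_-E_3&\rho>\rho_c&-\ -&+
\end{array}
\]
For every $\rho>0$, the stable equilibria of \eqref{odeJ} are exactly $J=0$ if $\rho<\rho_c$, and $J=\alpha_+\Lambda$ with $\Lambda\in SO_3(\R)$ if $\rho>\rho^*$.
\end{theorem}

\begin{proof}
By \eqref{ck}, each line $\{\alpha B:\alpha\in\R\}$ with $B\in\Orb(B_k)$ is invariant, and on it \eqref{odeJ} reads
\begin{equation}\label{line}
\dot\alpha=\alpha\big(\rho\,m_k(\alpha)-1\big).
\end{equation}

\emph{The origin.} Corollary~\ref{splitting}(ii) applies to all pairs $i\neq j$, so $\Hess V(0)=-h_0'(0)\,\mathrm{Id}$. Linearising \eqref{line} at $0$ gives $h_0'(0)=\rho/6-1$.

\emph{The other equilibria.} Let $D=\alpha B$ be one of the equilibria \eqref{cases}. Linearising \eqref{line} shows that $s$ is an eigenvector of $\Hess V(s)$ with eigenvalue $-\rho\,\alpha\,m_k'(\alpha)$. Proposition~\ref{unimodal} then gives the last column of the table. Next, $s_3<s_0$ are two zeros of the strictly convex function $h_s$, so
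\begin{equation}\label{slopes}
h_s'(s_3)<0<h_s'(s_0).
\end{equation}
Each line of \eqref{cases} contains two equalities $s_i=s_{i+1}$. The two corresponding vectors $e_i-e_{i+1}$ are independent and orthogonal to $s$. By Corollary~\ref{splitting}(ii) and \eqref{slopes}, each is an eigenvector, with negative eigenvalue if $s_i=s_0$ and positive eigenvalue if $s_i=s_3$. This gives the transverse signs.

\emph{Stability.} Fact (b) now settles stability for \eqref{odes}, apart from two degenerate cases. Both are unstable by \eqref{line}. If $\rho=\rho^*$, then $\dot\alpha<0$ on $(0,\alpha^*)$, so $\alpha^*I_3$ is unstable. If $\rho=\rho_c$, then $\dot\alpha>0$ on $(0,\alpha_+)$, so $0$ is unstable.

It remains to return to \eqref{odeJ}. Let $J^\eq=PD^\eq Q$ be a SSVD of an equilibrium. If $D^\eq$ is unstable for \eqref{odes}, the solutions $PD(t)Q$ show that $J^\eq$ is unstable. Suppose that $D^\eq$ is stable for \eqref{odes}, and let $J(0)$ be close to $J^\eq$. By continuity, the diagonal factor $D(0)$ of a SSVD of $J(0)$ is close to $D^\eq$. Then $\|J(t)-J(0)\|=\|D(t)-D(0)\|$ stays small for all $t\ge0$, so $J^\eq$ is stable.
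\end{proof}

\subsection{Proof of Theorem \ref{convergence}}

By Corollary~\ref{splitting}(i), $D(t)$ stays in $\mathscr D$, so $PD(t)Q$ is a SSVD. The trajectory is bounded and the closed cone $\mathscr D$ contains finitely many equilibria. By (a), $D(t)$ converges to one of them. Let $L$ be a Lipschitz constant of $J\mapsto M_J(A)$, uniform in $A$, on a closed ball containing the trajectory of the flux. From \eqref{duhamel},
\begin{equation}\label{estimate}
|f(t,A)-f^\eq(A)|\le e^{-t}|f_0(A)-f^\eq(A)|+\rho L\int_0^te^{-(t-\tau)}\|D(\tau)-D^\eq\|\,d\tau,
\end{equation}
which proves that $f(t)\to f^\eq$.

Let $\rho\notin\{\rho^*,\rho_c\}$, and let $\mathscr N_\rho$ be the set of $D_0\in\mathscr D$ whose limit is unstable. By Theorem~\ref{stability}, all equilibria in $\mathscr D$ are nondegenerate, and the unstable ones have local stable manifolds of dimension at most $2$. By (c), $\mathscr N_\rho$ is covered by the preimages of these manifolds under the flow at integer times. These maps are diffeomorphisms, so $\mathscr N_\rho$ has measure zero. Point~1 is now the list of stable equilibria in Theorem~\ref{stability}.

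For point~2, choose $\delta>0$ and $\mu\in(0,1)$ such that $\Hess V\ge\mu\,\mathrm{Id}$ on the ball $\|D-D^\eq\|\le\delta$ around each stable equilibrium $D^\eq\in\mathscr D$. In this ball, $\frac d{dt}\|D-D^\eq\|^2\le-2\mu\|D-D^\eq\|^2$. If $\|D_0-D^\eq\|=\|J_{f_0}-J^\eq\|\le\delta$, it follows that $\|D(t)-D^\eq\|\le\delta e^{-\mu t}$, and $L$ can be chosen to depend only on $\rho$. Then \eqref{estimate} gives point~2 with $K=L\delta/(1-\mu)$.

Finally, for $\rho<\rho^*$ there is no unstable equilibrium, so $\mathscr N_\rho=\emptyset$. For $\rho>\rho_c$, the unstable equilibria in $\mathscr D$ are those with $s_0=s_1$, and $\kappa_{01}(s)=h_s'(s_0)>0$ at each of them. By \eqref{difference}, a positive gap $s_0-s_1$ increases near such a point, which rules out convergence to it, while a zero gap stays zero. Hence $\mathscr N_\rho=\mathscr D\cap\{s_0=s_1\}=\mathscr D\cap\{d_2+d_3=0\}$. This completes the proof of Theorem~\ref{convergence}, and with it that of Theorem~\ref{main}.\qed

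\section{Conclusion}

The identity $F_i(s)=h_s(s_i)$ and the convexity of $h_s$ account for the invariance of the SSVD cone, the list of equilibria, all the transverse eigenvalues and the exceptional set above $\rho_c$. The only other analytic input specific to the model is the one-dimensional Proposition~\ref{unimodal}. Although Lemma~\ref{key} extends to every sphere, the passage from rotations to a sphere uses quaternions, so the argument does not apply as it stands to $SO_n(\R)$ with $n\ge4$.

\end{document}
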